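# Secure Degrees of Freedom of Broadcast Channels with Many Eavesdroppers and Delayed CSIT

Claude

*Autonomous unpublished manuscript*

**Abstract.** A transmitter with $M$ antennas sends independent messages to $K$ users with $r$ antennas each. It is overheard by $L$ eavesdropping antennas, any $N$ of which may pool their signals, and it learns every fading coefficient only after the slot in which it applies. For $M\ge Kr+L$, we prove that the sum secure degrees of freedom (SDoF) equal
$$\frac{K^2r}{K\sum_{j=1}^K\frac1j+\sum_{j=1}^K\frac{N}{jr+N}}.$$
This value does not depend on $L$. It is attained by a delivery scheme that aligns the signal at all coalitions of eavesdroppers at once, combined with keys that are renewed from block to block. We also determine the SDoF region around its symmetric point for every $K$, and the entire region for two single-antenna users and one single-antenna eavesdropper.

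## I. Introduction

We study a Gaussian broadcast channel with external eavesdroppers. The transmitter has $M$ antennas and one message for each of $K$ users, and each user has $r$ antennas. A further $L$ antennas belong to eavesdroppers. Every receive antenna $a$, legitimate or not, observes
$$y_{a,t}=\mathbf h_{a,t}^{\mathsf T}\mathbf x_t+e_{a,t},\qquad t=1,\dots,n, \tag{1}$$
where $\mathbf h_{a,t}\in\mathbb C^M$ is a fading vector and the $e_{a,t}$ are independent $\mathcal{CN}(0,1)$ noises. The input obeys
$$\frac1n\sum_{t=1}^n\mathbb E\|\mathbf x_t\|^2\le P. \tag{2}$$
The messages must be hidden from every set of $N$ eavesdropping antennas, where $1\le N\le L$. This covers $L$ isolated eavesdroppers ($N=1$), several eavesdroppers with at most $N$ antennas each, and eavesdroppers that collude in unknown groups.

Secrecy over noisy channels goes back to Wyner [1], and artificial noise is a standard way to obtain it with several antennas [2]. One signal must be safe against all eavesdroppers simultaneously, so their number usually matters. This is the case in the compound wiretap models of [3], [4].

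Maddah-Ali and Tse [5] showed that delayed channel state information at the transmitter (CSIT) gives $K/(1+\frac12+\dots+\frac1K)$ degrees of freedom to $K$ single-antenna users, when $M\ge K$ and there is no secrecy constraint. Yang, Kobayashi, Piantanida and Shamai [6] found the SDoF for one user and one eavesdropper with arbitrary numbers of antennas. Their scheme uses the artificial noise received by the user as a key, and it repeats what the eavesdropper has already heard.

Tandon, Piantanida and Shamai [7] took up multi-user versions of this problem, including the one with several eavesdroppers. Awan, Zaidi and Sezgin [8] studied two users and one eavesdropper under several CSIT patterns. To our knowledge, the optimal sum SDoF with delayed CSIT and an external eavesdropper has remained unknown as soon as there are two users. We also know of no exact result for coalitions drawn from a larger pool.

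In this paper we determine the sum SDoF for all $K$, $r$, $L$ and $N$, provided that $M\ge Kr+L$. The difficulty is that an equation overheard by one eavesdropper is new to the others, so repeating it leaks information. We label each equation both by the users that want it and by the eavesdropping antennas that know it, and we let both labels grow until the equation is delivered. A single schedule then minimizes the dimension seen by every coalition, of every size.

Several ingredients come from earlier work. The growth of the first label is the scheme of [5]. Bookkeeping by sets of informed receivers is familiar from erasure broadcast channels [9]. Keys carried over from the previous block appear in [10], and spending only as much key as the eavesdropper actually receives appears in [6], [11]. Our converse combines the chain of enhanced receivers of [5] with the entropy symmetry argument of [6].

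Section II contains the definitions and three lemmas, and Section III states the results. The proofs occupy Sections IV and V. Section VI lists what remains open.

## II. Notations, Definitions, and Assumptions

### A. Notations

We write $[K]=\{1,\dots,K\}$ and $H_K=\sum_{j=1}^K1/j$. The set of antennas of user $k$ is $\mathcal A_k$, and $\mathcal A_{\mathcal U}=\bigcup_{k\in\mathcal U}\mathcal A_k$ for $\mathcal U\subseteq[K]$. The set of eavesdropping antennas is $\mathcal E$. A *coalition* is a subset $\mathcal C\subseteq\mathcal E$ of size $N$.

The state $\mathbf S_t$ collects all fading vectors of slot $t$. Superscripts denote sequences, so that $y_{\mathcal A}^n$ is the list of all outputs of the antennas in $\mathcal A$.

For $\mathbf d\in\mathbb R_+^K$, let $d_{(1)}\ge\dots\ge d_{(K)}$ be its sorted entries, and put
$$\Lambda_l(\mathbf d)=\sum_{j=1}^l\frac{d_{(j)}}{jr+N}.$$

### B. Assumptions and Definitions

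**Assumption 1 (fading).** The vectors $\mathbf h_{a,t}$ are i.i.d. over antennas and slots. They have a density on $\mathbb C^M$, and $c=\mathbb E\|\mathbf h_{a,t}\|^2$ is finite. They are independent of the noises, the messages and the transmitter's private randomness.

**Assumption 2 (delayed CSIT).** In slot $t$ the transmitter knows $\mathbf S^{t-1}$. Users and eavesdroppers know $\mathbf S^n$ at the end of the transmission.

**Definition 1 (code and SDoF region).** The messages $W_k$ are independent and uniform on sets $\mathcal W_k$. A code chooses $\mathbf x_t$ as a function of the messages, private randomness and $\mathbf S^{t-1}$, subject to (2). User $k$ estimates $W_k$ from $(y^n_{\mathcal A_k},\mathbf S^n)$.

A tuple $\mathbf d$ is *achievable* if, for each $P$, there is a sequence of codes with error probability tending to zero such that, for every user $k$ and every coalition $\mathcal C$,
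$$\liminf_{P\to\infty}\liminf_{n\to\infty}\frac{\log|\mathcal W_k|}{n\log P}\ge d_k,\qquad
\lim_{P\to\infty}\limsup_{n\to\infty}\frac{I(W_{[K]};y^n_{\mathcal C}\mid\mathbf S^n)}{n\log P}=0.$$
The SDoF region $\mathcal D$ is the closure of the set of achievable tuples. It is convex by time sharing. As in [6], leakage is measured on the scale of $\log P$.

**Definition 2 (linear scheme).** A linear scheme of length $n_0$ has an input $\boldsymbol\xi=(\mathbf s_1,\dots,\mathbf s_K,\mathbf u)$, made of data $\mathbf s_k\in\mathbb C^{m_k}$ and artificial noise $\mathbf u$. It sends $\mathbf x_t=\mathbf V_t\boldsymbol\xi$, where the entries of $\mathbf V_t$ are polynomials in the entries of $\mathbf S^{t-1}$.

Let $\mathbf F_{\mathcal A}$ be the matrix with rows $\mathbf h_{a,t}^{\mathsf T}\mathbf V_t$, for $a\in\mathcal A$ and $t\le n_0$. We call $\mathbf F_{\mathcal A}\boldsymbol\xi$ the *noiseless outputs* of $\mathcal A$. We require that, almost surely (a.s.), $\mathbf s_k$ is a linear function of $\mathbf F_{\mathcal A_k}\boldsymbol\xi$ for every $k$.

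The scheme is *secure* if the following holds a.s. for every coalition $\mathcal C$: for each value of the data, some value of $\mathbf u$ gives $\mathbf F_{\mathcal C}\boldsymbol\xi=\mathbf 0$.

A nonzero polynomial vanishes only on a null set. Hence the rank of a matrix with polynomial entries is a.s. constant. We write $\rho(\mathcal A\mid\mathcal U)$ for the a.s. rank of $\mathbf F_{\mathcal A}$ after the columns of $\mathbf s_k$, $k\in\mathcal U$, have been deleted.

### C. Preliminaries

The first two lemmas apply both to information and to rank. We use the first version in the converse and the second in the achievability proof.

**Lemma 1 (symmetry of the antennas).** Let $f$ and $w_1,\dots,w_K$ be defined in one of two ways:

(a) for a code, $f(\mathcal A\mid\mathcal U)=I(\mathbf x^n;y^n_{\mathcal A}\mid W_{\mathcal U},\mathbf S^n)$ and $w_k=I(W_k;y^n_{\mathcal A_k}\mid\mathbf S^n)$;

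(b) for a linear scheme, $f=\rho$ and $w_k=m_k$.

Then, for $\emptyset\ne\mathcal A\subseteq\mathcal B$,
$$f(\mathcal A\mid\mathcal U)\le f(\mathcal B\mid\mathcal U)\le\frac{|\mathcal B|}{|\mathcal A|}\,f(\mathcal A\mid\mathcal U). \tag{3}$$
If $k\notin\mathcal U$ and $\mathcal A_k\subseteq\mathcal A$, then
$$f(\mathcal A\mid\mathcal U)\ge w_k+f(\mathcal A\mid\mathcal U\cup\{k\}). \tag{4}$$

The proof is in Appendix A.

**Lemma 2 (chain of receivers).** Take $f$ and $w_k$ as in Lemma 1, an ordering $k_1,\dots,k_K$ of the users, and a set $\mathcal E'\subseteq\mathcal E$ of size $e\ge0$. Put $\mathcal U_j=\{k_1,\dots,k_j\}$ and, when $jr+e>0$,
$$g_j=\frac{f(\mathcal A_{\mathcal U_j}\cup\mathcal E'\mid\mathcal U_j)}{jr+e}.$$
Then, for $i\le p$ with $ir+e>0$,
$$g_i\ge\sum_{j=i+1}^p\frac{w_{k_j}}{jr+e}+g_p. \tag{5}$$

*Proof.* By (3) and then (4),
$$g_{j-1}\ge\frac{f(\mathcal A_{\mathcal U_j}\cup\mathcal E'\mid\mathcal U_{j-1})}{jr+e}\ge\frac{w_{k_j}}{jr+e}+g_j.$$
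Sum over $j=i+1,\dots,p$. ∎

**Lemma 3 (from linear schemes to codes).** If there is a secure linear scheme of length $n_0$, then $(m_1/n_0,\dots,m_K/n_0)$ is achievable.

The proof is in Appendix B.

We also use **Rado's theorem** [12]. Let $(X_i)_{i\in I}$ be a finite family of finite sets of vectors. One can choose one vector from each $X_i$, with the chosen vectors linearly independent, if and only if $\dim\operatorname{span}\bigcup_{i\in J}X_i\ge|J|$ for every $J\subseteq I$.

## III. Main Results

### A. Any number of users and eavesdroppers

**Theorem 1 (sum SDoF).** If $M\ge Kr+L$, then
$$\max_{\mathbf d\in\mathcal D}\sum_{k=1}^K d_k=\frac{K^2r}{KH_K+\sum_{j=1}^K\frac{N}{jr+N}}. \tag{6}$$
The maximum is attained with equal $d_k$.

For $K=1$, formula (6) reads $r(r+N)/(r+2N)$. This is the value found in [6] for a single eavesdropper with $N$ antennas and $M\ge r+N$. Theorem 1 says that further eavesdroppers cost nothing, as long as the transmitter has one more antenna for each of theirs. Table I gives some values.

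**Table I.** Sum SDoF for $r=1$, any $L\ge N$, and $M\ge K+L$.

| | $K=1$ | $K=2$ | $K=3$ | $K=4$ |
|---|---|---|---|---|
| no secrecy [5] | $1$ | $4/3$ | $18/11$ | $48/25$ |
| $N=1$ | $2/3$ | $24/23$ | $108/79$ | $960/577$ |
| $N=2$ | $3/5$ | $24/25$ | $135/106$ | $480/307$ |

**Remark 1.** The sum in the denominator of (6) is at most $\min\{K,\,NH_K/r\}$. Hence (6) is at least $(Kr/H_K)/(1+N/(Kr))$, and the relative cost of secrecy vanishes as $K$ grows with $N$ fixed. It is also at least $Kr/(H_K+1)$, however large the coalitions are.

Theorem 1 follows from the next result on the whole region.

**Theorem 2 (SDoF region).**

(i) For every $M$, each $\mathbf d\in\mathcal D$ satisfies, for all $i,l\in[K]$,
$$\sum_{j=1}^i\frac{d_{(j)}}{jr}+\frac{N(lr+N)}{lr\,(ir+N)}\,\Lambda_l(\mathbf d)\le1. \tag{7}$$

(ii) If $M\ge Kr+L$, then $\mathcal D$ contains every $\mathbf d\in\mathbb R_+^K$ with
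$$\sum_{j=1}^K\frac{d_{(j)}}{jr}+\max_{l\in[K]}\Big(1+\frac N{lr}\Big)\Lambda_l(\mathbf d)-\Lambda_K(\mathbf d)\le1. \tag{8}$$

(iii) On the cone where the maximum in (8) is attained at $l=K$, condition (8) coincides with (7) for $i=l=K$. For $M\ge Kr+L$ it therefore describes $\mathcal D$ exactly on that cone. The cone contains a neighborhood of every positive multiple of $(1,\dots,1)$.

A small case shows how the alignment works. Take one user, two isolated eavesdroppers, $r=1$ and $M=3$. Let $z_{e,t}$ denote the noiseless output of eavesdropper $e$ in slot $t$. Six symbols $\mathbf a,\mathbf b\in\mathbb C^3$ are sent as follows, with unused antennas silent:
$$\mathbf a,\qquad\mathbf b,\qquad(z_{1,1},z_{1,2}),\qquad(z_{2,1},z_{2,2}),\qquad z_{2,3},\qquad z_{1,4}.$$

From slots 3 and 5 the user obtains $(z_{1,1},z_{1,2})$, and from slots 4 and 6 it obtains $(z_{2,1},z_{2,2})$. It then has three equations in $\mathbf a$ and three in $\mathbf b$.

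Eavesdropper 1 learns something new only in slots 1, 2 and 4, and eavesdropper 2 only in slots 1, 2 and 3. Three key symbols therefore suffice to cover the view of either one. They cost three slots of artificial noise, so six symbols take nine slots.

### B. Two users and one eavesdropper

**Theorem 3.** Let $K=2$, $r=L=N=1$ and $M\ge3$. Then $\mathcal D$ consists of the pairs $\mathbf d\in\mathbb R_+^2$ with
$$3d_{(1)}\le2,\qquad8d_{(1)}+3d_{(2)}\le6,\qquad15d_{(1)}+8d_{(2)}\le12. \tag{9}$$

Apart from those on the axes, the vertices of this polygon are
$$\Big(\frac23,\frac29\Big),\qquad\Big(\frac{12}{19},\frac6{19}\Big),\qquad\Big(\frac{12}{23},\frac{12}{23}\Big), \tag{10}$$
and their mirror images. In particular, a second user can be served with $2/9$ SDoF while the first keeps its single-user optimum $2/3$.

## IV. The General Channel: Proofs of Theorems 1 and 2

### A. Converse proof of Theorem 2

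Fix a code, a coalition $\mathcal C$ and an ordering of the users, and use version (a) of Lemma 1. Put
$$z=f(\mathcal C\mid\emptyset),\qquad\lambda=I(W_{[K]};y_{\mathcal C}^n\mid\mathbf S^n).$$
Given $(\mathbf x^n,\mathbf S^n)$, the outputs are independent of the messages. Hence, for every $\mathcal U$,
$$f(\mathcal C\mid\mathcal U)=z-I(W_{\mathcal U};y^n_{\mathcal C}\mid\mathbf S^n)\ge z-\lambda.$$

We apply Lemma 2 twice, with $\mathcal E'=\emptyset$ and with $\mathcal E'=\mathcal C$. In both cases, (3) gives for $i\ge1$
$$g_i\ge\frac{f(\mathcal A_{\mathcal U_i}\cup\mathcal C\mid\mathcal U_i)}{ir+N}\ge\frac{z-\lambda}{ir+N}. \tag{11}$$

*1) The chain without the coalition.* Let $\mathcal E'=\emptyset$. For a single antenna $a$, the Gaussian bound on entropy and Jensen's inequality give $f(\{a\}\mid\emptyset)\le n\log(1+cP)$. By (3) and (4),
$$n\log(1+cP)\ge\frac{f(\mathcal A_{k_1}\mid\emptyset)}r\ge\frac{w_{k_1}}r+g_1.$$
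Continuing with (5) and (11), we obtain
$$n\log(1+cP)\ge\sum_{j=1}^i\frac{w_{k_j}}{jr}+\frac{z-\lambda}{ir+N}. \tag{12}$$

*2) The chain that starts at the coalition.* Let $\mathcal E'=\mathcal C$, so that $g_0=z/N$. By (5) and (11),
$$\frac zN\ge\sum_{j=1}^l\frac{w_{k_j}}{jr+N}+\frac{z-\lambda}{lr+N}.$$
Solving for $z$ gives
$$z\ge\frac{N(lr+N)}{lr}\sum_{j=1}^l\frac{w_{k_j}}{jr+N}-\frac{N\lambda}{lr}. \tag{13}$$

Substitute (13) into (12). By Fano's inequality, $w_k\ge(1-\varepsilon_n)\log|\mathcal W_k|-1$, where $\varepsilon_n\to0$ is the error probability. Divide by $n\log P$, and let $n\to\infty$ and then $P\to\infty$. The terms in $\lambda$ vanish. Ordering the users by decreasing $d_k$ gives (7), which passes to the closure. This proves part (i).

### B. Achievability proof of Theorem 2

We first reduce secrecy to a rank condition. We then build a delivery scheme that is not secure but shows few dimensions to each coalition. Finally we add enough artificial noise to meet the rank condition.

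A *noise slot* is a slot in which $Kr+N$ new symbols of artificial noise are sent, one per antenna. The outputs of all users and any one coalition in such a slot are a.s. an invertible linear function of these symbols.

*1) Renewing the keys.*

**Lemma 4.** Let $M\ge Kr+N$. Suppose that a linear scheme of length $n_0$, not necessarily secure, satisfies
$$\rho(\mathcal A_{\mathcal U}\cup\mathcal C\mid\mathcal U)\ge\rho(\mathcal C\mid\emptyset) \tag{14}$$
for every nonempty $\mathcal U\subseteq[K]$ and every coalition $\mathcal C$. Then $(m_1/n_0,\dots,m_K/n_0)\in\mathcal D$.

*Proof.* Put $m=\sum_km_k$. By (4) and (14),
$$\rho(\mathcal A_{\mathcal U}\cup\mathcal C\mid\emptyset)-\rho(\mathcal C\mid\emptyset)\ge\sum_{k\in\mathcal U}m_k. \tag{15}$$

Fix $\mathcal C$ and a state sequence at which all ranks take their a.s. values. Work modulo the row space of $\mathbf F_{\mathcal C}$, and consider the family in which the set of rows of $\mathbf F_{\mathcal A_k}$ appears $m_k$ times, for each $k$. Inequality (15) is Rado's condition for this family. So there are matrices $\boldsymbol\Phi_k$ with $m_k$ rows such that
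$$\operatorname{rank}\begin{bmatrix}\mathbf F_{\mathcal C}\\ \boldsymbol\Phi_1\mathbf F_{\mathcal A_1}\\ \vdots\\ \boldsymbol\Phi_K\mathbf F_{\mathcal A_K}\end{bmatrix}=\rho(\mathcal C\mid\emptyset)+m. \tag{16}$$

Some minor of this order is thus a nonzero polynomial in the states and the entries of the $\boldsymbol\Phi_k$. By Fubini's theorem, almost every choice of the $\boldsymbol\Phi_k$ satisfies (16) a.s. There are finitely many coalitions, so we can fix one choice that works for all of them.

Define the *key* of user $k$ as $\boldsymbol\kappa_k=\boldsymbol\Phi_k\mathbf F_{\mathcal A_k}\boldsymbol\xi$. It is a linear function of that user's noiseless outputs. By (16), the following property holds a.s. for every coalition:

> (P) The map $\boldsymbol\xi\mapsto(\boldsymbol\kappa_1,\dots,\boldsymbol\kappa_K)$ sends $\ker\mathbf F_{\mathcal C}$ onto $\mathbb C^m$.

Now form a longer linear scheme with blocks $0,1,\dots,B$. Block 0 consists of $n_1=\lceil\max_km_k/r\rceil$ noise slots, and the key of user $k$ in this block is a list of $m_k$ of its noiseless outputs. Property (P) holds for block 0 as well. Block $b\ge1$ runs the given scheme with new artificial noise and with
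$$\mathbf s_k^{(b)}=\mathbf v_k^{(b)}+\boldsymbol\kappa_k^{(b-1)}. \tag{17}$$
The vectors $\mathbf v_k^{(b)}$ are the data of the longer scheme. User $k$ recovers $\mathbf s_k^{(b)}$ and knows $\boldsymbol\kappa_k^{(b-1)}$, so it recovers $\mathbf v_k^{(b)}$.

To check security, fix a coalition and arbitrary data. We choose the inputs of the blocks backwards, starting with $\boldsymbol\xi^{(B)}=\mathbf 0$. Given $\boldsymbol\xi^{(b)}$, property (P) provides $\boldsymbol\xi^{(b-1)}\in\ker\mathbf F_{\mathcal C}^{(b-1)}$ whose keys equal $\mathbf s_k^{(b)}-\mathbf v_k^{(b)}$ for all $k$.

The input of block 0 is pure artificial noise, and (17) holds in every later block. Hence the noise components of $\boldsymbol\xi^{(0)},\dots,\boldsymbol\xi^{(B)}$, together with the given data, generate exactly these inputs. All noiseless outputs of the coalition are then zero, so the longer scheme is secure.

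By Lemma 3, the tuple with entries $Bm_k/(n_1+Bn_0)$ is achievable. Let $B\to\infty$. ∎

*2) Delivery with alignment at all coalitions.*

**Lemma 5.** Let $p\in[K]$ and $M\ge pr+L$. There is a positive integer $m_0$ with the following property. For every multiple $m$ of $m_0$, some linear scheme without artificial noise delivers $m$ symbols to each of the users $1,\dots,p$, has length
$$m\sum_{j=1}^p\frac1{jr},$$
and satisfies, for every coalition,
$$\rho(\mathcal C\mid\emptyset)\le Nm\sum_{j=1}^p\frac1{jr+N}. \tag{18}$$

*Proof.* **Construction.** The scheme handles linear forms in the data, which we call symbols. Each symbol has a *type* $(\mathcal U,\mathcal T)$, with $\emptyset\ne\mathcal U\subseteq[p]$ and $\mathcal T\subseteq\mathcal E$. The symbol is to be delivered to all users in $\mathcal U$, and it is known to each antenna in $\mathcal T$. The $m$ data symbols of user $k$ have type $(\{k\},\emptyset)$.

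Let $j=|\mathcal U|$ and $q=|\mathcal T|$. A slot of type $(\mathcal U,\mathcal T)$ sends
$$\mu_{j,q}=(p-j+1)r+L-q$$
symbols of that type, one on each of the first $\mu_{j,q}$ antennas. This is possible because $\mu_{j,q}\le pr+L$. There will be $n_{j,q}$ slots of each such type. New symbols are created in two ways.

- *From eavesdroppers.* For each $a\in\mathcal E\setminus\mathcal T$, the noiseless output of $a$ in a slot of type $(\mathcal U,\mathcal T)$ becomes a symbol of type $(\mathcal U,\mathcal T\cup\{a\})$.

- *From users.* Let $j=|\mathcal U|\ge2$. Each $k\in\mathcal U$ has $rn_{j-1,q}$ noiseless outputs from the slots of type $(\mathcal U\setminus\{k\},\mathcal T)$. Arrange all these outputs in $rn_{j-1,q}$ groups, each with one member $o_k$ from every $k\in\mathcal U$. Put $k_0=\min\mathcal U$. For each group, the $j-1$ differences $o_k-o_{k_0}$, $k\ne k_0$, become symbols of type $(\mathcal U,\mathcal T)$.

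Types are served in order of increasing $j+q$. Every symbol is then available to the transmitter before it is needed, and its coefficients are polynomials in past states. Every symbol is sent exactly once provided that
$$\mu_{j,q}\,n_{j,q}=q\,n_{j,q-1}+(j-1)r\,n_{j-1,q}+m\,\mathbb 1\{j=1,\ q=0\}. \tag{19}$$
This recursion defines the $n_{j,q}$ as positive rational multiples of $m$. Choose $m_0$ so that they are integers for $m=m_0$.

**Decoding.** We show by downward induction on $j+q$ that each $k\in\mathcal U$ recovers all symbols of type $(\mathcal U,\mathcal T)$. Consider a slot of that type. User $k$ has three sources of equations about it.

- It has its own $r$ outputs.
- For each $a\in\mathcal E\setminus\mathcal T$, it has the output of $a$, by the induction hypothesis for the type $(\mathcal U,\mathcal T\cup\{a\})$.
- For each $k'\in[p]\setminus\mathcal U$, it has the differences in all groups of type $(\mathcal U\cup\{k'\},\mathcal T)$, again by induction. It owns one member of every such group, so it obtains all members. These include the $r$ outputs of user $k'$ in the slot under consideration.

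In total, user $k$ has the outputs of $r+(L-q)+(p-j)r=\mu_{j,q}$ distinct antennas. The corresponding square channel matrix is a.s. invertible. For the last type $([p],\mathcal E)$ the user's own outputs suffice, which starts the induction.

**What a coalition sees.** By upward induction on $j+q$, a symbol of type $(\mathcal U,\mathcal T)$ is a linear function of the earlier noiseless outputs of $a$, for each single antenna $a\in\mathcal T$. Indeed, both rules form linear combinations of symbols that the antennas in $\mathcal T$ already know. The antenna added by the first rule knows its own output.

A slot whose set $\mathcal T$ meets $\mathcal C$ therefore adds nothing to the row space of $\mathbf F_{\mathcal C}$. Any other slot adds at most $N$ dimensions.

**Counting.** Fix a set of $e$ eavesdropping antennas, $0\le e\le L$. The number of slots whose $\mathcal T$ avoids this set is
$$\sigma(e)=\sum_{j=1}^p\binom pj\nu_j,\qquad\text{where }\ \nu_j=\sum_{q=0}^{L-e}\binom{L-e}qn_{j,q}.$$
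The length of the scheme is $\sigma(0)$, and $\rho(\mathcal C\mid\emptyset)\le N\sigma(N)$.

Multiply (19) by $\binom{L-e}q$ and sum over $q$, using
$$\sum_q\binom{L-e}q\,q\,n_{j,q-1}=\sum_q\binom{L-e}q(L-e-q)\,n_{j,q}.$$
Since $\mu_{j,q}-(L-e-q)=(p-j+1)r+e$, both $L$ and $q$ drop out:
$$\big((p-j+1)r+e\big)\nu_j=(j-1)r\,\nu_{j-1}+m\,\mathbb 1\{j=1\}.$$
With $x=e/r$, the solution is a beta integral:
$$\nu_j=\frac mr\,\frac{(j-1)!}{\prod_{i=1}^j(p-i+1+x)}=\frac mr\int_0^1(1-w)^{j-1}w^{p-j+x}\,dw.$$
By the binomial theorem,
$$\sigma(e)=\frac mr\int_0^1w^x\,\frac{1-w^p}{1-w}\,dw=m\sum_{j=1}^p\frac1{jr+e}.$$
The cases $e=0$ and $e=N$ give the two claims. ∎

*3) Adding the artificial noise.* The left side of (8) is continuous and positively homogeneous, and $\mathcal D$ is closed. It therefore suffices to treat a rational $\mathbf d\ne\mathbf 0$ that satisfies (8). Relabel the users so that $d_1\ge\dots\ge d_K$, and put $d_{K+1}=0$.

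For a positive integer $Q$, define
$$m_k=Qd_k,\qquad\tau=Q\Big[\max_{l}\Big(1+\frac N{lr}\Big)\Lambda_l-\Lambda_K\Big].$$
The choice $l=K$ shows that $\tau>0$. Take $Q$ such that $\tau$ is an integer and each $m_p-m_{p+1}$ is a multiple of the corresponding $m_0$ in Lemma 5.

For each $p$, run the scheme of Lemma 5 for the users $1,\dots,p$ with $m=m_p-m_{p+1}$, on separate data. Then append $\tau$ noise slots. User $k$ receives $m_k$ symbols in all. The total length is
$$n_0=\sum_{j=1}^K\frac{m_j}{jr}+\tau,$$
which is at most $Q$ by (8). By (18),
$$\rho(\mathcal C\mid\emptyset)\le N(Q\Lambda_K+\tau). \tag{20}$$

We now verify (14). Let $|\mathcal U|=l\ge1$. Order the users with $\mathcal U$ first and the others by decreasing $m_k$. For $j>l$ we have $m_{k_j}\ge m_j$, because at least $j-l$ of the users $1,\dots,j$ lie outside $\mathcal U$.

Apply Lemma 2 to the rank function, with $\mathcal E'=\mathcal C$. Once all data columns are deleted only the noise slots remain, so $g_K=\tau$. Thus
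$$\rho(\mathcal A_{\mathcal U}\cup\mathcal C\mid\mathcal U)\ge(lr+N)\big(Q\Lambda_K-Q\Lambda_l+\tau\big). \tag{21}$$
The right side of (21) is at least the right side of (20) exactly when
$$lr\,(Q\Lambda_K+\tau)\ge(lr+N)\,Q\Lambda_l,$$
and this holds by the definition of $\tau$. Lemma 4 now gives $\mathbf d\in\mathcal D$, which proves part (ii).

For part (iii), if the maximum in (8) is attained at $l=K$, then (8) reads
$$\sum_{j=1}^K\Big(\frac1{jr}+\frac N{Kr(jr+N)}\Big)d_{(j)}\le1. \tag{22}$$
This is (7) with $i=l=K$.

It remains to examine $\mathbf d=(1,\dots,1)$. Put $\phi_l=(1+\frac N{lr})\Lambda_l$. A direct calculation gives
$$\phi_{l+1}-\phi_l=\frac{l-N\Lambda_l}{l(l+1)r}>0,$$
because each term of $N\Lambda_l$ is less than one. So $l=K$ is the unique maximizer at this point. By continuity and homogeneity, it is also the maximizer near every positive multiple of the point. ∎

### C. Proof of Theorem 1

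Every $\mathbf d\in\mathcal D$ satisfies (22). Both the coefficients in (22) and the numbers $d_{(j)}$ are nonincreasing in $j$. Chebyshev's sum inequality therefore gives
$$\frac1K\Big(\sum_{k=1}^Kd_k\Big)\Big(\frac{H_K}r+\frac1{Kr}\sum_{j=1}^K\frac N{jr+N}\Big)\le1,$$
which is the upper bound in (6). The symmetric point that meets this bound satisfies (22) with equality. It belongs to $\mathcal D$ by Theorem 2(iii). ∎

## V. Two Users and One Eavesdropper: Proof of Theorem 3

### A. Converse

Set $r=N=1$ in (7). The choices $(i,l)=(1,1)$, $(2,1)$ and $(2,2)$ give, respectively,
$$\tfrac32d_{(1)}\le1,\qquad\tfrac43d_{(1)}+\tfrac12d_{(2)}\le1,\qquad\tfrac54d_{(1)}+\tfrac23d_{(2)}\le1.$$
These are the inequalities (9).

### B. Achievability

The region $\mathcal D$ is convex, symmetric in the two users, and closed under decreasing a coordinate. It thus suffices to achieve the three points (10).

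The point $(12/23,12/23)$ is given by Theorem 1. At $(12/19,6/19)$ we have $\Lambda_1=6/19$ and $\Lambda_2=8/19$. The left side of (8) is then $(15+12-8)/19=1$, so this point is achievable too.

The point $(2/3,2/9)$ needs a different scheme. Let $a_1,\dots,a_6$ be the data of user 1 and $b_1,b_2$ those of user 2. Write $\alpha_t$, $\beta_t$ and $z_t$ for the noiseless outputs of user 1, user 2 and the eavesdropper in slot $t$. Table II lists the transmissions.

**Table II.** A nine-slot scheme with $(m_1,m_2)=(6,2)$.

| slot | symbols sent |
|---|---|
| 1, 2 | three new noise symbols in each slot |
| 3 | $b_1,\ b_2$ |
| 4 | $a_1,\ a_2,\ a_3$ |
| 5 | $\alpha_3+\beta_4,\ a_4$ |
| 6 | $z_4$ |
| 7 | $z_5$ |
| 8 | $a_5,\ a_6$ |
| 9 | $z_8$ |

From slots 5 and 7, both users recover $\alpha_3+\beta_4$ and $a_4$. User 2 subtracts $\beta_4$ and solves for $b_1,b_2$ from $(\alpha_3,\beta_3)$. User 1 subtracts $\alpha_3$ and solves for $a_1,a_2,a_3$ from $(\alpha_4,\beta_4,z_4)$. It obtains $a_5,a_6$ from slots 8 and 9.

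Slots 6, 7 and 9 repeat the eavesdropper's own outputs, so $\rho(\mathcal C\mid\emptyset)\le6$. To bound the left side of (14), we select slots that carry disjoint sets of input symbols, so that their ranks add.

- For $\mathcal U=\{1,2\}$, slots 1 and 2 contribute three dimensions each.
- For $\mathcal U=\{1\}$, slots 1, 2 and 3 contribute two dimensions each.
- For $\mathcal U=\{2\}$, slots 1, 2 and 4 contribute two dimensions each.

In each case the rank is at least 6. Hence (14) holds, and Lemma 4 gives $(6/9,2/9)\in\mathcal D$. ∎

## VI. Conclusions and Perspectives

We determined the sum SDoF of the broadcast channel with delayed CSIT for any number of users, any number of eavesdropping antennas and any coalition size, when $M\ge Kr+L$. The answer depends on the size of the coalitions but not on their number. The same delivery schedule serves every coalition size, and only the amount of artificial noise changes with $N$.

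Two questions are not settled here. First, the outer bound (7) holds for every $M$, but our general scheme needs $Kr+L$ antennas, and we do not determine the SDoF with fewer. Second, outside the cone of Theorem 2(iii), we know the full region only in the setting of Theorem 3. In that setting the outer bound is tight while the inner bound (8) is not. It is natural to ask whether (7) describes $\mathcal D$ for all $K$ when there is one single-antenna eavesdropper.

## Appendix A: Proof of Lemma 1

*Version (a).* The left inequality in (3) is immediate.

For the right one, put $O_{a,t}=(\mathbf h_{a,t},y_{a,t})$ and $D_t^{\mathcal A}=(y_{\mathcal A}^{t-1},W_{\mathcal U},\mathbf S^{t-1})$. The chain rule gives
$$f(\mathcal A\mid\mathcal U)=\sum_{t=1}^nI\big(\mathbf x_t;(O_{a,t})_{a\in\mathcal A}\,\big|\,D_t^{\mathcal A}\big). \tag{23}$$
Here we have used three facts:

- Given $(\mathbf x_t,\mathbf S_t)$, the outputs in slot $t$ depend only on the noise of that slot.
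- Future states, and the current fading vectors of antennas outside $\mathcal A$, are independent of all other variables in the $t$-th term.
- The state $\mathbf S_t$ is independent of $(\mathbf x_t,D_t^{\mathcal A})$.

Given $\mathbf x_t$, the pairs $O_{a,t}$ are i.i.d. and independent of $D_t^{\mathcal B}$. Let $\varphi_t(i)$ be the mutual information between $\mathbf x_t$ and any $i$ of these pairs, conditioned on $D_t^{\mathcal B}$. Its increments are nonincreasing in $i$, because conditioning on one more pair cannot increase the information that a new pair carries about $\mathbf x_t$. Since $\varphi_t(0)=0$,
$$\frac{\varphi_t(|\mathcal B|)}{|\mathcal B|}\le\frac{\varphi_t(|\mathcal A|)}{|\mathcal A|}\le\frac1{|\mathcal A|}\,I\big(\mathbf x_t;(O_{a,t})_{a\in\mathcal A}\,\big|\,D_t^{\mathcal A}\big).$$
The last step holds because $D_t^{\mathcal A}$ is part of $D_t^{\mathcal B}$, and $D_t^{\mathcal B}\to\mathbf x_t\to(O_{a,t})_{a\in\mathcal A}$ is a Markov chain. Summing over $t$ and using (23) proves (3).

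For (4), the outputs are independent of the messages given $(\mathbf x^n,\mathbf S^n)$, so
$$f(\mathcal A\mid\mathcal U)-f(\mathcal A\mid\mathcal U\cup\{k\})=I(W_k;y^n_{\mathcal A}\mid W_{\mathcal U},\mathbf S^n).$$
This is at least $H(W_k)-H(W_k\mid y^n_{\mathcal A_k},\mathbf S^n)=w_k$.

*Version (b).* Delete the columns of $\mathbf s_k$, $k\in\mathcal U$, throughout. The left inequality in (3) is again immediate.

Let $q_t(\mathcal A)$ be the dimension of the row space of $\mathbf V_t$ modulo the rows received by $\mathcal A$ before slot $t$. It depends only on $\mathbf S^{t-1}$, and $q_t(\mathcal B)\le q_t(\mathcal A)$. Given $\mathbf S^{t-1}$, the new rows are independent and have a density in this quotient space. The rank therefore grows a.s. by $\min\{|\mathcal A|,q_t(\mathcal A)\}$ in slot $t$. Since
$$\min\Big\{1,\frac{q_t(\mathcal B)}{|\mathcal B|}\Big\}\le\min\Big\{1,\frac{q_t(\mathcal A)}{|\mathcal A|}\Big\},$$
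summing over $t$ proves (3).

If $\mathcal A_k\subseteq\mathcal A$, the row space of $\mathbf F_{\mathcal A}$ contains the $m_k$ coordinate vectors of $\mathbf s_k$. Deleting those columns lowers the rank by exactly $m_k$, which proves (4). ∎

## Appendix B: Proof of Lemma 3

Repeat the scheme over $B$ blocks, so that $n=Bn_0$. In each slot, divide the transmitted vector by $\gamma_t=1+\|\mathbf V_t\|$, where $\|\cdot\|$ is the operator norm. Receivers know $\gamma_t$ and can undo this scaling. In each block, a set $\mathcal A$ of antennas then observes $\mathbf F_{\mathcal A}\boldsymbol\xi$ plus independent Gaussian noises whose variances $\gamma_t^2$ depend only on the states.

Put $P'=P/\dim\boldsymbol\xi$. Draw $\mathbf u$ from $\mathcal{CN}(\mathbf 0,P'\mathbf I)$, independently in each block. Encode $W_k$ into a codeword $(\mathbf s_{k,1},\dots,\mathbf s_{k,B})$ of energy at most $Bm_kP'$. With $p_b=\mathbb E\|\boldsymbol\xi_b\|^2$ we have $\frac1B\sum_bp_b\le P$. Since $\|\mathbf x_t\|\le\|\boldsymbol\xi_b\|$ in block $b$, constraint (2) holds.

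*Reliability.* User $k$ applies the linear map that extracts $\mathbf s_k$ from $\mathbf F_{\mathcal A_k}\boldsymbol\xi$. This map can be chosen measurably by using the pseudo-inverse. The result is $\mathbf s_k$ plus Gaussian noise whose covariance $\boldsymbol\Sigma_k$ depends only on the states of the block, and not on $P$.

This is a memoryless channel with its state known at the receiver. Every rate below $m_k\,\mathbb E\log(1+P'/\|\boldsymbol\Sigma_k\|)$ per block is achievable on it. By Fatou's lemma, this quantity is at least $(m_k-o(1))\log P$.

*Leakage.* Fix a coalition. Write its noiseless outputs in one block as $\mathbf A\mathbf s+\mathbf B\mathbf u$, where $\mathbf s$ collects all the data. Security means that the column space of $\mathbf A$ lies a.s. in that of $\mathbf B$. Hence $\mathbf A=\mathbf B\mathbf D$, with $\mathbf D=\mathbf B^+\mathbf A$.

The channel from $\mathbf s$ to the coalition is memoryless across blocks, and the codewords are independent of the states. The total leakage is thus at most the sum over $b$ of the information that block $b$ gives about $\mathbf s_b$, conditioned on the states of that block.

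Fix $\theta>0$. For states with $\|\mathbf D\|\le\theta$, data processing bounds this information by
$$I(\mathbf s_b;\mathbf D\mathbf s_b+\mathbf u_b)\le\dim\mathbf u\cdot\log\big(1+\theta^2p_b/P'\big).$$
For all other states, each of the $Nn_0$ outputs contributes at most $\log(1+p_b)+\log(1+\|\mathbf h_{a,t}\|^2)$.

Average over the states and the blocks, using the concavity of the logarithm. This gives
$$\frac1nI(W_{[K]};y^n_{\mathcal C}\mid\mathbf S^n)\le N\Pr\{\|\mathbf D\|>\theta\}\log(1+P)+C_\theta,$$
where $C_\theta$ depends neither on $n$ nor on $P$. Divide by $\log P$, and let $P\to\infty$ and then $\theta\to\infty$. The normalized leakage tends to zero. ∎
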